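\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\ow}{\overline{w}}

\title{\bf Counting non-orientable precubic unicellular maps\\ by exchanging two factors of a word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gluing the sides of a polygon in pairs produces a unicellular map, which is called precubic when its root is a leaf and its degrees are $1$ or $3$. Bernardi and Chapuy counted these maps on every non-orientable surface by a recurrence on the topological type. We give a short, self-contained proof of their theorem. Their canonical orientation and their averaging involution are not needed. Instead we use Euler's formula and a sign-reversing involution that exchanges two factors of the boundary word.
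\end{abstract}

\section{Introduction}

A \emph{unicellular map} is a graph drawn on a closed surface so that cutting along the graph leaves a single polygon. The \emph{type} of the map is the number $h\in\{0,\frac12,1,\frac32,\dots\}$ such that the surface has Euler characteristic $2-2h$.

On orientable surfaces, these maps were counted by Walsh and Lehman~\cite{WL} and by Harer and Zagier~\cite{HZ}. Bacher and Vdovina~\cite{BV} and Chapuy~\cite{Ch10} treated the cubic case by showing that a map of genus $h$ has exactly $2h$ vertices at which it can be opened into a map of genus $h-1$. Chapuy later extended this to arbitrary degrees~\cite{Ch11}.

On general surfaces, unicellular maps were counted by edges and vertices by Ledoux~\cite{Le}, who used orthogonal polynomials, and by Bernardi~\cite{Be12}, who reduced the problem to the enumeration of planar maps. For \emph{precubic} maps, whose degrees are $1$ or $3$, Bernardi and Chapuy~\cite{BC} found a recurrence on the type alone (Theorem~\ref{thm:main} below). The difficulty is that the number of vertices at which a non-orientable map can be opened is not constant. They show that its average is $2h-1$ in three stages. They fix a canonical local orientation at each vertex, which makes some edges twisted. They relate the vertices that can be opened to two kinds of twists, by a case analysis of ascents and descents. Finally they cut and reglue all the twists at once, and compute the boundary of the result, both to see that it is unicellular and to count its twists of each kind.

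In this paper we prove the same theorem without local orientations, twists or global regluing. We write a map as the word of its corners, and sort its vertices of degree $3$ into eight patterns. Two ingredients then suffice to replace the three stages above. First, by Euler's formula, \emph{every} map has exactly $2h$ vertices of patterns $1$ to $4$. Three of these four patterns can be opened. Second, the remaining pattern is counted by means of the exchange
$$w_0\,w_1\,w_2\,w_3\,w_4\ \longmapsto\ w_0\,w_3\,w_2\,w_1\,w_4 ,$$
which affects only two edges. It cancels all the terms of a signed count except one per non-orientable map, and this accounts for the $-1$ in $2h-1$.

The opening operation is the one of~\cite{BV,Ch10,BC}; we reprove what we need in Proposition~\ref{prop:gluing}. For orientable maps, Lemma~\ref{lem:euler} is the count of~\cite{BV,Ch10}, and orienting edges by means of a tour is a familiar device (see e.g.~\cite{Be07}). Exchanging two factors is also a known operation, on permutations~\cite{Chr}, on Eulerian tours~\cite{Pe} and on orientable one-face maps~\cite{CR}. Its use as a sign-reversing involution on non-orientable maps is, to our knowledge, new. The proof assumes only the standard facts about polygon gluings recalled in Section~\ref{sec:classical} and the enumeration of binary trees.

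\section{Topological preliminaries}

\subsection{Maps as polygon gluings}\label{sec:classical}

All maps are \emph{rooted}: a half-edge and one of its sides are distinguished. Loops and multiple edges are allowed. We use the following classical facts (see~\cite{MT} or~\cite[Section~2]{Be12}). Rooted unicellular maps with $n$ edges correspond bijectively to the ways of gluing in pairs the sides of a $2n$-gon which has a marked corner and a direction of travel. The surface is orientable if and only if each edge is followed once in each direction when one travels around the polygon. If the map has $v$ vertices and type $h$, then Euler's formula reads
\begin{equation}\label{eq:euler}
v=n+1-2h .
\end{equation}
A \emph{leaf} is a vertex of degree $1$ and a \emph{node} is a vertex of degree $3$. A map is \emph{precubic} if each vertex is a leaf or a node, and the root vertex is a leaf.

\subsection{Tours, heads and tails}

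\noindent{\bf Tours.} Travel around the polygon from the marked corner, and record each corner as $(xy)$, where $x$ is the half-edge by which one \emph{arrives} and $y$ the half-edge by which one \emph{departs}. The resulting word
$$(x_1y_1)(x_2y_2)\cdots(x_{2n}y_{2n})$$
is the \emph{tour} of the map. Its \emph{links} are the $2n$ unordered pairs $\{y_i,x_{i+1}\}$, with indices modulo $2n$. The links are the edges, each listed twice. Hence:
\begin{itemize}
\item[(T)] the letters can be partitioned into $n$ pairs so that the links consist of two copies of each pair.
\end{itemize}
Conversely, any word satisfying (T) is a tour: label the two halves of the $i$th side of the polygon by $y_i$ and $x_{i+1}$, and glue the sides according to their labels. So we may identify rooted unicellular maps with words satisfying (T), up to renaming of the letters.

The vertices are obtained by grouping the corners that share a letter, so they do not depend on the order of the corners in the word. A leaf is a corner $(xx)$. A node consists of three corners on three letters, one corner for each pair of letters.

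\medskip
\noindent{\bf Heads and tails.} Each half-edge occurs twice in the tour. We call it a \emph{head} if it is an arrival both times, and a \emph{tail} if it is a departure both times. An edge followed twice in the same direction consists of a tail and a head, and the other edges contain neither. Therefore \emph{a map is non-orientable if and only if it has a head}. The half-edge of a leaf is neither a head nor a tail.

\subsection{Patterns of nodes}

Given a node, name its half-edges $a,b,c$ so that its first corner in the tour is $(ab)$. The other two corners can come in either order, and each has two possible directions. This gives the eight \emph{patterns} of Table~\ref{tab:patterns}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
pattern & corners, in order & head & tail & sign (Section~\ref{sec:sign})\\ \hline
1 & $(ab)\ (ca)\ (bc)$ & none & none & \\
2 & $(ab)\ (ca)\ (cb)$ & $c$ & $b$ & $-$\\
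3 & $(ab)\ (cb)\ (ac)$ & $a$ & $b$ & $+$\\
4 & $(ab)\ (cb)\ (ca)$ & $c$ & $b$ & $+$\\ \hline
5 & $(ab)\ (ac)\ (bc)$ & $a$ & $c$ & $-$\\
6 & $(ab)\ (ac)\ (cb)$ & $a$ & $b$ & $+$\\
7 & $(ab)\ (bc)\ (ac)$ & $a$ & $c$ & $-$\\
8 & $(ab)\ (bc)\ (ca)$ & none & none &
\end{tabular}
\caption{The eight patterns. In the upper half, $c$ first occurs as an arrival.}
\label{tab:patterns}
\end{table}

\begin{lemma}\label{lem:euler}
A precubic unicellular map of type $h$ has exactly $2h$ nodes whose pattern is $1$, $2$, $3$ or $4$.
\end{lemma}

\begin{proof}
Orient each edge in the direction in which the tour first follows it. The root leaf has indegree $0$ and the other leaves have indegree $1$. At a node, $a$ is incoming, $b$ is outgoing, and $c$ is incoming exactly in patterns $1$ to $4$. If $k$ nodes have these patterns, the sum of the indegrees is therefore $n=(v-1)+k$. By~\eqref{eq:euler}, $k=2h$.
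\end{proof}

\begin{proposition}\label{prop:gluing}
Let $h\geq1$ and $i\in\{1,2,3,5\}$. Among precubic unicellular maps with $n$ edges, there is a bijection from the maps of type $h-1$ with a marked set of three non-root leaves to the maps of type $h$ with a marked node of pattern $i$. For $i=1$, the image is orientable if and only if the original map is. For $i\in\{2,3,5\}$, the image is always non-orientable.
\end{proposition}

\begin{proof}
Write the tour of a map with three marked non-root leaves as
\begin{equation}\label{eq:leaves}
w_0\,(aa)\,w_1\,(bb)\,w_2\,(cc)\,w_3 .
\end{equation}
Let $\ow$ denote the word $w$ read backwards, letter by letter. We send~\eqref{eq:leaves} to
$$
\begin{array}{ll}
w_0\,(ab)\,w_2\,(ca)\,w_1\,(bc)\,w_3 &\quad\text{if } i=1,\\[2pt]
w_0\,(ac)\,\ow_2\,(ba)\,w_1\,(bc)\,w_3 &\quad\text{if } i=2,\\[2pt]
w_0\,(ab)\,w_2\,(cb)\,\ow_1\,(ac)\,w_3 &\quad\text{if } i=3,\\[2pt]
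w_0\,(ab)\,\ow_1\,(ac)\,\ow_2\,(bc)\,w_3 &\quad\text{if } i=5.
\end{array}
$$
In all five words, $w_0$ is followed by $a$, the factor $w_1$ runs from $a$ to $b$ (possibly backwards), $w_2$ runs from $b$ to $c$ (possibly backwards), and $w_3$ is preceded by $c$. So the five words have the same links, and if one satisfies (T) then all do.

The three leaves are replaced by one node of pattern $i$ (for $i=2$, exchange the names $b$ and $c$), and the other vertices are unchanged. By~\eqref{eq:euler}, the type increases by $1$. Conversely, a tour with a marked node of pattern $i$ factors uniquely as in the line for $i$, and this determines~\eqref{eq:leaves}. Lastly, for $i=1$ the two tours have the same heads, while a node of pattern $2$, $3$ or $5$ has a head.
\end{proof}

\section{Main results}

For $h\in\frac12\NN$ and $m\geq1$, consider the precubic unicellular maps of type $h$ with $n=2m+\Ind_{h\in\NN}$ edges. Let $\mN_h(m)$ be the set of the non-orientable ones, let $\eta_h(m)=|\mN_h(m)|$, and let $\xi_h(m)$ be the number of orientable ones. Thus $\eta_0(m)=0$, and $\xi_h(m)=0$ if $h\notin\NN$. The degrees sum to $2n$, so by~\eqref{eq:euler} each of these maps has
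\begin{equation}\label{eq:numberleaves}
\tfrac12(n+1)-3h
\end{equation}
non-root leaves.

With $h$ and $m$ fixed, let $N_i$ be the total number of nodes of pattern $i$ in all the maps of $\mN_h(m)$. Proposition~\ref{prop:gluing} counts every pattern of Lemma~\ref{lem:euler} except pattern $4$. That pattern is handled by the next statement, which is proved in Section~\ref{sec:sign}.

\begin{proposition}\label{prop:key}
One has $N_3+N_4=N_2+N_5+\eta_h(m)$.
\end{proposition}

\begin{theorem}[{Bernardi and Chapuy~\cite[Theorem~7]{BC}}]\label{thm:main}
Let $h\in\frac12\NN$ with $h\geq1$, let $m\geq1$, and put $\ell=m+4-3h-\frac12\Ind_{h\notin\NN}$. Then
\begin{equation}\label{eq:main}
(2h-1)\,\eta_h(m)=4\binom{\ell}{3}\eta_{h-1}(m)+3\binom{\ell}{3}\xi_{h-1}(m).
\end{equation}
Moreover, for every $h\in\NN$, with the convention that $1/k!=0$ for $k<0$,
\begin{equation}\label{eq:orientable}
\xi_h(m)=\frac{(2m)!}{12^h\,h!\,m!\,(m+1-3h)!}.
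\end{equation}
\end{theorem}

\begin{proof}
By~\eqref{eq:numberleaves}, the maps of type $h-1$ have $\ell$ non-root leaves (if $\ell<0$ there are no such maps). Proposition~\ref{prop:gluing} gives
$$N_1=\binom{\ell}{3}\eta_{h-1}(m),\qquad N_2=N_3=N_5=\binom{\ell}{3}\big(\eta_{h-1}(m)+\xi_{h-1}(m)\big).$$
So Proposition~\ref{prop:key} reads $N_4=N_5+\eta_h(m)$, and Lemma~\ref{lem:euler} gives
$$2h\,\eta_h(m)=N_1+N_2+N_3+N_4=N_1+N_2+N_3+N_5+\eta_h(m).$$
This is~\eqref{eq:main}.

An orientable map has no head, so its nodes have pattern $1$ or $8$. For an integer $h\geq1$, Lemma~\ref{lem:euler} and Proposition~\ref{prop:gluing} therefore give
\begin{equation}\label{eq:orientablerec}
2h\,\xi_h(m)=\binom{m+4-3h}{3}\xi_{h-1}(m).
\end{equation}
The maps of type $0$ are the binary trees with $m$ nodes, so $\xi_0(m)=\frac{(2m)!}{m!(m+1)!}$. Formula~\eqref{eq:orientable} follows by induction on $h$.
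\end{proof}

For completeness, we deduce the closed formulas of~\cite[Corollaries~8 and~9]{BC}.

\begin{corollary}
Let $b_j=\binom{2j}{j}16^{-j}$. For integers $h\geq1$ and $m\geq3h-1$,
$$\eta_h(m)=\frac{3\,(b_0+\dots+b_{h-1})}{4\,b_h}\;\xi_h(m).$$
For integers $g\geq0$ and $m\geq3g+1$,
$$\eta_{g+1/2}(m)=\frac{4^{m-1}\,(m-1)!}{3^g\,g!\,(m-1-3g)!}.$$
\end{corollary}

\begin{proof}
For integers $0\leq j\leq h$, put $r_j=\eta_j(m)/\xi_j(m)$. Dividing~\eqref{eq:main} by~\eqref{eq:orientablerec} gives $\frac{2j-1}{2j}r_j=4r_{j-1}+3$ for $j\geq1$. Since $b_j=\frac{2j-1}{8j}b_{j-1}$, this says $b_jr_j=b_{j-1}r_{j-1}+\frac34b_{j-1}$. As $r_0=0$, the first formula follows by summation.

For $g\geq1$, equation~\eqref{eq:main} reads $g\,\eta_{g+1/2}(m)=2\binom{m+2-3g}{3}\eta_{g-1/2}(m)$. So it remains to see that $\eta_{1/2}(m)=4^{m-1}$. As in~\cite{BC}, we use R\'emy's leaf insertion~\cite{Re}. The only map in $\mN_{1/2}(1)$ is $(rr)(ab)(cb)(ca)$. Subdividing an edge of a map in $\mN_{1/2}(m)$ and attaching a new leaf on one of its sides can be done in $4m$ ways. This produces, exactly once, each map of $\mN_{1/2}(m+1)$ with one of its $m$ non-root leaves marked. Hence $\eta_{1/2}(m+1)=4\,\eta_{1/2}(m)$.
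\end{proof}

\noindent{\bf Remark.} The nodes of patterns $1,3,2,5$ are the \emph{intertwined nodes} of~\cite{BC}, of flavors {\bf A}, {\bf B}, {\bf C}, {\bf D} respectively. So we recover the fact that their average number is $2h-1$. The involution of~\cite{BC} also shows that their distribution is symmetric about this value. The theorem does not require that symmetry, and we do not reprove it.

\section{The signed number of heads}\label{sec:sign}

This section proves Proposition~\ref{prop:key}. Let $e$ be a head of a map $\m\in\mN_h(m)$. Table~\ref{tab:patterns} shows that, of the two corners arriving by $e$, exactly one departs by a tail. We say that $e$ is \emph{positive} if that corner comes first in the tour, and \emph{negative} if it comes second. The signs are listed in the table.

Since $\m$ is non-orientable, it has a head. Let $(fy)$ be the last corner of the tour that arrives by a head, and call $f$ the \emph{last head} of $\m$. The arrival that follows $y$ belongs either to a later corner or to the root leaf, so it is not a head. Hence $y$ is not a tail, and \emph{the last head is positive}. We now show that all the other heads cancel.

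\begin{lemma}\label{lem:exchange}
Consider the pairs $(\m,e)$, where $\m\in\mN_h(m)$ and $e$ is a head of $\m$ other than the last head. There is an involution on these pairs that reverses the sign of $e$.
\end{lemma}

\begin{proof}
Let $f$ be the last head of $\m$. Cut the tour just before each of the four corners that arrive by $e$ or by $f$. This writes it as a product $w_0w_1w_2w_3w_4$ of non-empty factors, in which $w_0$ begins with the root corner and $w_4$ begins with $f$. Form the word
$$w_0\,w_3\,w_2\,w_1\,w_4 .$$

We check that it satisfies (T). Let $\{e',e\}$ and $\{f',f\}$ be the edges of $\m$ containing $e$ and $f$. The four links at the cuts are the two copies of each of these edges, and no other link changes. If $w_i$ begins with $e$ then $w_{i-1}$ ends with $e'$, and likewise for $f$. There are three cases:
$$
\begin{array}{c|c}
\text{first letters of } w_1,w_2,w_3,w_4 & \text{the four links at the cuts of the new word}\\ \hline
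e,\ f,\ e,\ f & \{e',e\},\ \{f',f\},\ \{e',e\},\ \{f',f\}\\
e,\ e,\ f,\ f & \{e',f\},\ \{f',e\},\ \{f',e\},\ \{e',f\}\\
f,\ e,\ e,\ f & \{f',e\},\ \{f',e\},\ \{e',f\},\ \{e',f\}
\end{array}
$$
In each case the letters $e,e',f,f'$ form two pairs, each used twice. So the new word is the tour of a unicellular map $\m^*$.

The two tours consist of the same corners, with the same directions, and begin with the same corner. So $\m^*$ has the same vertices, root, heads and tails as $\m$. In particular it is precubic and non-orientable, and it has type $h$ by~\eqref{eq:euler}. As $w_4$ has not moved, $f$ is still the last head. The construction applied to $(\m^*,e)$ therefore cuts out the same five factors and returns $(\m,e)$.

The two corners arriving by $e$ are the first corners of two of the factors $w_1,w_2,w_3$. The order of these three factors is reversed, so the sign of $e$ is reversed.
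\end{proof}

\noindent{\bf Example.} On the Klein bottle, the involution exchanges the tours
\begin{gather*}
(rr)(pq)(ab)\mid(eb)\mid(ea)(qs)(cd)\mid(fd)\mid(fc)(sp),\\
(rr)(pq)(ab)\mid(fd)\mid(ea)(qs)(cd)\mid(eb)\mid(fc)(sp).
\end{gather*}
The tails are $b$ and $d$. The head $e$ is positive in the first tour and negative in the second.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Each map of $\mN_h(m)$ has one last head, which is positive. By Lemma~\ref{lem:exchange}, the signs of the other heads sum to zero over $\mN_h(m)$. Reading the signs in Table~\ref{tab:patterns}, we get
$$(N_3+N_4+N_6)-(N_2+N_5+N_7)=\eta_h(m).$$
Finally, travelling around the polygon in the opposite direction, from the same root corner, is an involution on $\mN_h(m)$. It turns the corners $(ab)\,(ac)\,(cb)$ of pattern $6$ into $(bc)\,(ca)\,(ba)$, which is pattern $7$ after renaming, and conversely. Hence $N_6=N_7$.
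\end{proof}

\end{document}
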